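\documentclass{amsart}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\stab}{Stab}
\newcommand{\agl}{\mathrm{AGL}(1,\mathbb{F}_{p})}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\len}[1]{\lVert #1\rVert}

\begin{document}
\title[Sharply 2-transitive groups of bounded exponent]{A short construction of non-split sharply 2-transitive groups of bounded exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

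\begin{abstract}
We give a short proof of Amelio's theorem on the existence of non-split sharply 2-transitive groups of bounded exponent. The groups are direct limits of a single sequence of hyperbolic groups. Apart from standard facts on hyperbolic groups and trees, we use only the geometric small cancellation theorem for one quotient. The proof works in every large enough characteristic $p$, so the hypothesis $p\equiv 3 \pmod 4$ can be dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A permutation group of degree at least two is \emph{sharply 2-transitive} if it acts regularly on the ordered pairs of distinct points. The basic example is the affine group $\mathrm{AGL}(1,K)$ of a field $K$. A sharply 2-transitive group is said to \emph{split} if, like this example, it has a non-trivial abelian normal subgroup.

A \emph{translation} of a group is a product of two distinct involutions. If the involutions of a sharply 2-transitive group have fixed points, then the action is equivalent to the conjugation action on the involutions, and all translations are conjugate \cite{Ten16}. If their order is a prime $p$, the group has \emph{characteristic} $p$. Characteristic $0$ refers to translations of infinite order, and characteristic $2$ to involutions without fixed points.

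Splitting holds for finite groups \cite{Zas35} and in characteristic $3$ \cite{Ker74}. Non-split examples are due to Rips, Segev and Tent in characteristic $2$ \cite{RST17}, to Rips and Tent in characteristic $0$ \cite{RT19}, and to Amelio, Andr\'e and Tent in large characteristic $p$ \cite{AAT23}; see \cite{Ten26} for a survey. Amelio \cite{Ame25} then found examples of bounded exponent for all large primes $p\equiv 3\pmod 4$, which answered a question of Mayr \cite{May06}. We prove the following.

\begin{theorem}\label{thm:main}
There is an odd number $q'$ such that, for every prime $p\geq q'$ and all odd $q_1,q_2\geq q'$, there is a countable non-split sharply 2-transitive group $G$ of characteristic $p$ and exponent $\lcm(q_1,q_2,p,p-1)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{main:a} $G$ has an element of order $q_1$ that centralizes no involution, and an element of order $q_2$ that centralizes an involution. Neither is a translation.
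\item\label{main:b} Each $g\in G$ lies in a subgroup that embeds into $\agl$, or satisfies one of the following:
\begin{enumerate}[label=(\arabic*)]
\item $g$ centralizes no involution and lies in a cyclic subgroup of order $q_1$;
\item $g$ centralizes an involution and lies in a cyclic subgroup of order $2^jq_2$, where $j\geq 1$ and $2^j$ divides $p-1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

If $p\equiv 3\pmod 4$, then $j=1$ and this is exactly \cite[Theorem 1.1]{Ame25}. To our knowledge the case $p\equiv 1\pmod 4$ is new. We do not consider the further question of embedding a prescribed group into $G$, for which see \cite[Theorem 3.4]{Ame25}.

The proof in \cite{Ame25} runs through a transfinite sequence of HNN-extensions, each followed by an infinite sequence of small cancellation quotients. It requires an iterated small cancellation theory for acylindrical actions of groups with involutions. Three changes make that theory unnecessary.

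First, we use only one induction. Each dihedral subgroup of order $2p$ is conjugated into $\agl$ right after the quotient that creates it. At that moment both subgroups fix points of the hyperbolic space at hand, so the HNN-extension acts on a tree of copies of this space, with the same hyperbolicity constant. All actions are therefore proper and cocompact.

Second, all our groups map to a cyclic $2$-group, with a kernel $N$ that has no involutions. Every translation lies in $N$, and the inductive estimates concern only elements of $N$. We never have to analyse reflections, and it does no harm if a quotient creates new involutions. This map also prevents an element of order $4$ from being conjugate to its inverse, which is the obstacle for $p\equiv 1\pmod 4$ described in \cite[Remark 6.9]{Ame25}.

Third, the algebraic part of the induction hypothesis is a single malnormality condition on finite subgroups. It gives the bound on overlaps of axes needed for small cancellation. In the limit it gives sharp 2-transitivity, non-splitting and the description of the elements.

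Many ingredients are borrowed. Conjugating pairs of involutions by HNN-extensions goes back to \cite{RST17,RT19}, and was combined with small cancellation in \cite{AAT23}. The rule for choosing among the exponents $p,q_1,q_2$ is adapted from \cite{Ame25}, and our isolated subgroups are a variant of the quasi-malnormal subgroups of \cite{AAT23}. Working in a normal subgroup without involutions is a device of Coulon \cite{Cou16}, also used in \cite{AAT23}. The rescaling scheme, the two geometric invariants, and the commutator and lifting arguments that control them follow Delzant and Gromov \cite{DG08} and Coulon \cite{Cou14,Cou16}; we prove the versions we need. Conjugacy relations were already imposed during a Burnside-type induction by Ivanov, see \cite[\S 41]{Ols91}. The one substantial result we quote is Theorem \ref{thm:sc}, which is quoted in \cite{Ame25} as well. No theorem on periodic quotients is assumed.

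\subsection*{Structure of the paper}
Section \ref{sec:prelim} reduces Theorem \ref{thm:main} to a statement about finite subgroups and defines two classes of group actions. Section \ref{sec:outline} deduces the theorem from two propositions that pass between these classes. Sections \ref{sec:hyp} and \ref{sec:sc} contain the geometric tools, and Sections \ref{sec:proofsc} and \ref{sec:proofhnn} prove the two propositions.

\section{Preliminaries}\label{sec:prelim}

We write $C_n$ for the cyclic group of order $n$ and $D_n$ for the dihedral group of order $2n$. Positive universal constants $\delta$, $L$, $\eta$ and $q'$ are specified in Subsection \ref{subsec:constants}. Until then we only need that $L>100\delta$, $\eta\leq\delta$ and $q'\geq 5$. Fix a prime $p\geq q'$ and odd numbers $q_1,q_2\geq q'$.

Put $A=\agl$. This group has $p$ involutions, on which it acts sharply 2-transitively by conjugation. They generate a subgroup isomorphic to $D_p$. The unique subgroup of order $p$ of $A$ is normal and consists of the translations and the identity. Every element outside it centralizes an involution. Let $S$ be the largest quotient of $\mathbb F_p^*$ that is a $2$-group. It is cyclic and non-trivial, and the kernel of the natural map $A\to S$ has odd order.

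\begin{definition}\label{def:marked}
A \emph{marked group} is a group $G\geq A$ together with a homomorphism $\chi\colon G\to S$ extending $A\to S$. We always write $N=\ker\chi$. A \emph{morphism} of marked groups is a homomorphism that is the identity on $A$ and commutes with the maps to $S$.

A finite subgroup $M\leq G$ is \emph{isolated} if, for every $g\in G$ and every non-trivial $u\in M\cap N$,
\[ g^{-1}ug\in M\quad\Longrightarrow\quad g\in M. \]
\end{definition}

In particular, an isolated subgroup $M$ contains the normalizer of $\langle u\rangle$ for every non-trivial $u\in M\cap N$.

\begin{definition}\label{def:block}
A \emph{block} of a marked group is an isolated finite subgroup $M$ of one of the following types.
\begin{itemize}
\item \emph{Type 0:} $M$ is conjugate to $A$.
\item \emph{Type 1:} $M\leq N$ and $M\cong C_{q_1}$.
\item \emph{Type 2:} $M=C\rtimes P$, where $C=M\cap N\cong C_{q_2}$ and $P$ is a non-trivial cyclic $2$-group. Each element of $P$ centralizes or inverts $C$, and the involution of $P$ centralizes $C$.
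\end{itemize}
\end{definition}

Conjugates of blocks are blocks, and $M\cap N$ has odd order for every block $M$. A block of type 1 has no involution, and a block of type 2 has exactly one.

\begin{lemma}\label{lem:criterion}
Let $G$ be a countable marked group with blocks of all three types. If every element of $N$ lies in a block, then $G$ has all the properties listed in Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
The group $N$ has no involutions, so $\chi$ sends every involution of $G$ to the involution of $S$. Let $r\neq s$ be involutions. Then $rs$ is a non-trivial element of $N$, and lies in a block $M$. Since $r$ and $s$ invert $rs$, both belong to $M$. Hence $M$ is conjugate to $A$. It follows that $rs$ has order $p$ and that $G$ is 2-transitive on its involutions. An element centralizing $r$ and $s$ centralizes $rs$, so it lies in $M$ and is therefore trivial. Thus $G$ is sharply 2-transitive of characteristic $p$.

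For $i=1,2$, let $M_i$ be a block of type $i$ and let $g_i$ generate $M_i\cap N$. Every involution that centralizes or inverts $g_i$ lies in $M_i$. So $g_1$ centralizes no involution, and neither $g_1$ nor $g_2$ is a translation. As $g_2$ centralizes the involution of $M_2$, we obtain \ref{main:a}. The properties of $g_1$ also show that $G\neq A$.

Suppose that $B$ is an abelian normal subgroup of $G$ and $1\neq b\in B$. Some involution $r$ does not commute with $b$, so $B$ contains the translation $rb^{-1}rb$. Hence it contains a translation $a$ of $A$. All conjugates of $a$ commute with $a$, so they lie in the isolated subgroup $A$. Using isolation again we get $G=A$, a contradiction. So $G$ does not split.

Now let $g\in G$ and put $u=g^{|S|}\in N$. If $u=1$, then $\langle g\rangle$ embeds into $\mathbb F_p^*\leq A$. Otherwise $u$ lies in a block $M$, and $g\in M$ because $g$ centralizes $u$. If $M$ has type 0, then $M\cong A$. If $M$ has type 1, then $g$ satisfies (1). If $M=C\rtimes P$ has type 2, then $g$ does not invert $C$, since it centralizes $u\in C$. So $g\in C\times P_0$, where $P_0\neq 1$ is the centralizer of $C$ in $P$. As $\chi$ embeds $P_0$ into $S$, the element $g$ satisfies (2). This proves \ref{main:b}.

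By \ref{main:b}, the exponent divides $\lcm(q_1,q_2,p,p-1)$. Equality holds because each of these four numbers is the order of an element.
\end{proof}

We turn to the geometric conditions. A metric space is \emph{$\delta$-hyperbolic} if all points $x,y,z,t$ satisfy
\begin{equation}\label{eq:four}
d(x,y)+d(z,t)\leq\max\{d(x,z)+d(y,t),\ d(x,t)+d(y,z)\}+2\delta .
\end{equation}
An action is \emph{geometric} if it is a proper cocompact action by isometries on a proper geodesic space. A set $U$ of isometries \emph{moves $x$ by at most $c$} if $d(x,gx)\leq c$ for all $g\in U$. The \emph{stable length} of an isometry $g$ is $\len g=\lim_n d(x,g^nx)/n$. It satisfies $\len g\leq d(x,gx)$ and $\len{g^k}=|k|\,\len g$. A group is \emph{elementary} if it is finite or virtually infinite cyclic.

\begin{definition}\label{def:C}
Let $G$ be a marked group acting geometrically on a $\delta$-hyperbolic space $X$, such that $A$ is a block and fixes a point of $X$. The pair $(G,X)$ is in \emph{class $\cC$} if the following hold.
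\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Every finite subgroup of $N$ lies in a block.
\item\label{C2} If $d(x,y)\geq L$, then the elements of $N$ that move both $x$ and $y$ by at most $40\delta$ generate an elementary subgroup.
\item\label{C3} Every $g\in N$ of infinite order satisfies $\len g\geq\eta$.
\end{enumerate}
The pair is in \emph{class $\cC'$} if it satisfies \ref{C3} and the following variants of the other two conditions.
\begin{enumerate}[label=(C\arabic*$'$)]
\item\label{C1'} There are pairwise non-conjugate isolated subgroups $M_1,\dots,M_k$, with $k\geq 0$, such that every finite subgroup of $N$ lies in a block or in a conjugate of some $M_i$. Each $M_i$ is isomorphic to $D_p$, fixes a point of $X$, and satisfies $|M_i\cap N|=p$.
\item\label{C2'} Condition \ref{C2} holds with $L-100\delta$ in place of $L$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:tree}
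Let $g$ act without inversions on a simplicial tree whose edges have length $100\delta$. If $g$ moves a point $x$ by at most $40\delta$, then it fixes every vertex $w$ with $d(x,w)\leq 50\delta$. Indeed, $g$ is elliptic, so $d(w,gw)$ is a multiple of $200\delta$, and this distance is at most $140\delta$.
\end{remark}

\section{Outline of the proof}\label{sec:outline}

Each step of the induction consists of the following two propositions.

\begin{proposition}\label{prop:sc}
For every $(G,X)$ in $\cC$ there are a pair $(\bar G,\bar X)$ in $\cC'$ and a morphism $G\to\bar G$, $g\mapsto\bar g$, which maps each block isomorphically onto a block and satisfies $\len{\bar g}\leq\len g/2$ for all $g\in G$.
\end{proposition}

\begin{proposition}\label{prop:hnn}
For every $(G,X)$ in $\cC'$ there are a pair $(G^*,X^*)$ in $\cC$ and an injective morphism $G\to G^*$ which maps blocks to blocks and preserves stable lengths.
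\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G_0=A*C_{q_1}*C_{2q_2}$. Mark it by sending $C_{q_1}$ to $1$ and $C_{2q_2}$ onto the subgroup of order $2$ of $S$. Let $X_0$ be the Bass--Serre tree of this free product, with edges of length $100\delta$. The action is geometric and has trivial edge stabilizers. The three factors are malnormal, so they are blocks of types 0, 1 and 2. Every finite subgroup is conjugate into a factor, which gives \ref{C1}. By Remark \ref{rem:tree}, an element as in \ref{C2} fixes two distinct vertices, so it is trivial. Elements of infinite order have stable length at least $100\delta$. Hence $(G_0,X_0)$ is in $\cC$.

Applying the two propositions alternately, we get pairs $(G_n,X_n)$ in $\cC$ and morphisms
\[ G_0\longrightarrow G_1\longrightarrow G_2\longrightarrow\cdots \]
Each morphism maps blocks isomorphically onto blocks, necessarily of the same type, and divides stable lengths by at least $2$. The direct limit $G$ is a countable marked group.

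A block $M$ of $G_n$ embeds into $G$. Its image is isolated, because a relation $g^{-1}ug=u'$ in $G$ with $u,u'\in M$ already holds in some $G_{n'}$ with $n'\geq n$, where $M$ is isolated. So the image is a block. In particular, $G$ has blocks of all three types.

Let $u\in N$. For large $n$, choose compatible preimages $u_n\in G_n$ of $u$. Their stable lengths tend to $0$, so by \ref{C3} some $u_n$ has finite order. By \ref{C1} this $u_n$ lies in a block, and hence so does $u$. We conclude by Lemma \ref{lem:criterion}.
\end{proof}

\section{Hyperbolic metric spaces and group actions}\label{sec:hyp}

In this section $G$ acts geometrically on a $\delta$-hyperbolic space $X$. We use the following standard facts about hyperbolic groups, see \cite{CDP90,BH99}. An element $g$ of infinite order fixes exactly two points of $\partial X$. They are joined by a geodesic line, called an \emph{axis} of $g$, which is at finite Hausdorff distance from each $\langle g\rangle$-orbit. The stabilizer $E(g)$ of this pair of points is elementary and self-normalizing, and it contains every elementary subgroup containing $g$. Thus $E(h)=E(g)$ for every $h\in E(g)$ of infinite order. Finally, an infinite elementary group maps onto $\mathbb Z$ or $D_\infty$ with finite kernel.

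\subsection{Displacement estimates}

\begin{lemma}\label{lem:finite}
Every finite subgroup of $G$ moves some point by at most $4\delta$.
\end{lemma}

\begin{proof}
Let $O$ be an orbit of the subgroup, and let $x$ minimize $r(x)=\max_{t\in O}d(x,t)$. Let $g$ be in the subgroup and let $z$ be a midpoint of $x$ and $gx$. Since $r(gx)=r(x)$, inequality \eqref{eq:four} gives $r(z)\leq r(x)-d(x,gx)/2+2\delta$. Now use $r(z)\geq r(x)$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $\gamma\colon[0,l]\to X$ be a geodesic, and suppose that $g\in G$ moves both its endpoints by at most $c$.
\begin{enumerate}[label=(\arabic*)]
\item\label{shift1} $g$ moves every point of $\gamma$ by at most $c+2\delta$.
\item\label{shift2} There is $\tau_g\in[-c,c]$ such that $d(g\gamma(s),\gamma(s+\tau_g))\leq 6\delta$ whenever $c\leq s\leq l-c$.
\item\label{shift3} $g$ moves $\gamma(s)$ by at most $\len g+26\delta$ whenever $2c\leq s\leq l-2c$.
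\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=\gamma(0)$, $y=\gamma(l)$ and $z=\gamma(s)$. For $t\in[0,l]$, inequality \eqref{eq:four} applied to $x,y,gz,\gamma(t)$ reads
\begin{equation}\label{eq:near}
d(gz,\gamma(t))\leq\max\{d(x,gz)-t,\ d(y,gz)-(l-t)\}+2\delta .
\end{equation}
Since $d(x,gz)\leq s+c$ and $d(y,gz)\leq l-s+c$, the choice $t=s$ gives \ref{shift1}.

Put $\tau=d(x,gy)-l$ and $\tau'=d(y,gx)-l$. Both lie in $[-c,c]$. Assume $c\leq s\leq l-c$. Applying \eqref{eq:four} to $x,gy,y,gx$ gives $\tau+\tau'\leq 2\delta$. Applying it to $x,gz,gx,gy$ gives
\[ d(x,gz)\leq\max\{c-s,\ s+\tau\}+2\delta=s+\tau+2\delta . \]
Symmetrically, $d(y,gz)\leq l-s+\tau'+2\delta\leq l-(s+\tau)+4\delta$. Now \eqref{eq:near} with $t=s+\tau$ gives \ref{shift2}, with $\tau_g=\tau$.

Put $a_n=d(z,g^nz)$ and $\kappa=a_2-a_1-2\delta$. Applying \eqref{eq:four} to $g^{-1}z,gz,z,g^nz$ gives $\max\{a_{n-1},a_{n+1}\}\geq a_n+\kappa$. If $\kappa>0$, induction yields $a_{n+1}\geq a_n+\kappa$ for all $n\geq 1$. Hence $\len g\geq\kappa$ in any case. If $2c\leq s\leq l-2c$, then \ref{shift2} gives $a_1\leq|\tau|+6\delta$ and $a_2\geq 2|\tau|-12\delta$. So $\len g\geq|\tau|-20\delta\geq a_1-26\delta$.
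\end{proof}

If $g$ has infinite order, each power of $g$ moves the points of an axis of $g$ by a bounded amount. Applying \ref{shift3} to long subsegments of the axis, we get
\begin{equation}\label{eq:axis}
d(z,g^kz)\leq|k|\,\len g+26\delta\qquad\text{for $z$ on an axis of $g$ and $k\in\mathbb Z$.}
\end{equation}

\subsection{Strongly quasi-convex subsets}

Write $\langle y,y'\rangle_x=\frac12(d(x,y)+d(x,y')-d(y,y'))$, and let $Y^{+a}$ be the closed $a$-neighbourhood of a subset $Y$. Following \cite{Cou14}, the set $Y$ is \emph{$\alpha$-quasi-convex} if $d(x,Y)\leq\langle y,y'\rangle_x+\alpha$ for all $x\in X$ and $y,y'\in Y$. In that case $Y^{+a}$ is $2\delta$-quasi-convex for every $a\geq\alpha$ \cite[Chapitre 10, Proposition 1.2]{CDP90}, \cite[Section 2.3]{Cou14}. The set $Y$ is \emph{strongly quasi-convex} if it is $2\delta$-quasi-convex and its induced length metric $d_Y$ satisfies $d_Y\leq d+8\delta$.

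\begin{lemma}\label{lem:cylinder}
Let $h\in G$ have infinite order, and suppose that $\langle h\rangle$ is normal in $E=E(h)$. There is a closed strongly quasi-convex subset $Y$ with $\stab(Y)=E$, on which $\langle h\rangle$ acts cocompactly, such that $h$ moves each point of $Y^{+5\delta}$ by at most $\len h+50\delta$.
\end{lemma}

\begin{proof}
Let $z$ lie on an axis of $h$, let $W$ be the union of all geodesics between points of $Ez$, and put $Y=W^{+6\delta}$. This set is closed, $E$-invariant and at finite Hausdorff distance from the axis. Hence $\stab(Y)=E$ and $Y/\langle h\rangle$ is compact. Elements of $E$ conjugate $h$ to $h^{\pm1}$, so by \eqref{eq:axis} the element $h$ moves each point of $Ez$ by at most $\len h+26\delta$. By Lemma \ref{lem:shift}\ref{shift1} the bound on $W$ is $\len h+28\delta$, and the bound on $Y^{+5\delta}$ follows.

By \eqref{eq:four}, the distance from a point $x$ to a geodesic $[a,b]$ is at most $\langle a,b\rangle_x+2\delta$. Any $w,w'\in W$ are joined inside $W$ by three geodesics $[w,a]$, $[a,b]$, $[b,w']$. Using \eqref{eq:four} twice, we get
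\[ \langle w,w'\rangle_x\geq\min\{\langle w,a\rangle_x,\langle a,b\rangle_x,\langle b,w'\rangle_x\}-2\delta\geq d(x,W)-4\delta . \]
So $W$ is $4\delta$-quasi-convex, and both $W^{+4\delta}$ and $Y$ are $2\delta$-quasi-convex. In particular, geodesics between points of $W^{+4\delta}$ stay in $Y$. Each point of $Y$ is joined to $W^{+4\delta}$ by a path in $Y$ of length at most $2\delta$. Therefore $d_Y\leq d+8\delta$.
\end{proof}

\subsection{Elementary subgroups of $N$}

In the next two lemmas, $(G,X)$ is in class $\cC$.

\begin{lemma}\label{lem:cyclic}
Every infinite elementary subgroup of $N$ is cyclic.
\end{lemma}

\begin{proof}
By \ref{C1}, non-trivial torsion elements of $N$ have finite centralizers. So the subgroup has no non-trivial finite normal subgroup, and is isomorphic to $\mathbb Z$ or $D_\infty$. Again by \ref{C1}, it has no involution.
\end{proof}

\begin{lemma}\label{lem:margulis}
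Let $c\geq 0$ and $d(x,y)\geq L+6c$. If $U\subseteq N$ moves $x$ and $y$ by at most $c$, then $\langle U\rangle$ is elementary.
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,l]\to X$ be a geodesic from $x$ to $y$. Put $x'=\gamma(3c)$ and $y'=\gamma(l-3c)$, so that $d(x',y')\geq L$. If all elements of $U$ have finite order, they move $x'$ and $y'$ by at most $26\delta$ by Lemma \ref{lem:shift}\ref{shift3}, and \ref{C2} applies.

Suppose that $h\in U$ has infinite order. Let $g\in U$ and put $u=g^{-1}h^{-1}gh$. We apply Lemma \ref{lem:shift}\ref{shift2}. For $2c\leq s\leq l-2c$, both $gh\gamma(s)$ and $hg\gamma(s)$ are within $12\delta$ of $\gamma(s+\tau_g+\tau_h)$, so $u$ moves $\gamma(s)$ by at most $24\delta$. Each of $hx'$ and $hy'$ is within $6\delta$ of such a point $\gamma(s)$. Hence both $u$ and $h^{-1}uh$ move $x'$ and $y'$ by at most $36\delta$. By \ref{C2}, the group $F=\langle u,h^{-1}uh\rangle$ is elementary.

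We claim that $u\in E(h)$, and may assume $u\neq 1$. If $F$ were finite, it would lie in a block, which by isolation would contain $h$. This is impossible, so $F$ is infinite cyclic by Lemma \ref{lem:cyclic}. Then $h$ normalizes $E(u)$, whence $h\in E(u)$ and $E(u)=E(h)$. This proves the claim.

It follows that $g^{-1}h^{-1}g=uh^{-1}\in E(h)$. So $g$ normalizes $E(h)$, and $g\in E(h)$. Thus $U\subseteq E(h)$.
\end{proof}

\section{Small cancellation theory}\label{sec:sc}

\subsection{The cone-off and the small cancellation theorem}

This subsection states the results that we quote. Let a non-elementary group $G$ act geometrically on a $\delta'$-hyperbolic space $X$. Let $\cQ$ be a family of pairs $(H,Y)$, where $Y\subseteq X$ is closed and strongly quasi-convex (with respect to $\delta'$), and $H$ is a normal subgroup of $\stab(Y)$ acting cocompactly on $Y$. Assume that $\cQ$ is invariant under the action $g(H,Y)=(gHg^{-1},gY)$, with finitely many orbits. Put
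\begin{align*}
\Delta(\cQ)&=\sup\{\diam(Y_1^{+5\delta'}\cap Y_2^{+5\delta'}) : (H_1,Y_1)\neq(H_2,Y_2)\text{ in }\cQ\},\\
T(\cQ)&=\inf\{d(x,hx) : x\in X,\ (H,Y)\in\cQ,\ 1\neq h\in H\}.
\end{align*}

Let $\rho>0$. The \emph{cone} $Z(Y)$ is $Y\times[0,\rho]$ with $Y\times\{0\}$ collapsed to a point, its \emph{apex}. Its metric is given by
\[ \cosh d\big((y,r),(y',r')\big)=\cosh r\cosh r'-\sinh r\sinh r'\cos\min\Big\{\pi,\frac{d_Y(y,y')}{\sinh\rho}\Big\}. \]
The \emph{cone-off} $\dot X$ is the length space obtained by attaching all these cones to $X$, identifying $(y,\rho)$ with $y$. The group $G$ acts on $\dot X$ by isometries, and the apex of $Z(Y)$ has stabilizer $\stab(Y)$. Let $V$ be the set of apices.

\begin{lemma}[{\cite[Section 5]{Cou14}, \cite[Section 4]{Cou16}}]\label{lem:cone}
The cone-off has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item\label{cone1} The open ball of radius $\rho$ about the apex of $Z(Y)$ is $Z(Y)\setminus Y$. In particular, distinct apices are at distance at least $2\rho$. The point $(y,r)$ is within $r$ of the apex and within $\rho-r$ of $y$.
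\item\label{cone2} For $x,y\in X$ we have $d_{\dot X}(x,y)\leq d_X(x,y)$. If moreover $d_{\dot X}(x,y)<2\rho$, then $d_X(x,y)\leq\pi\sinh(d_{\dot X}(x,y)/2)$.
\end{enumerate}
\end{lemma}

Let $K$ be the normal subgroup generated by the groups $H$. Put $\bar G=G/K$ and $\bar X=\dot X/K$, with $d(\bar x,\bar y)=\inf_{k\in K}d_{\dot X}(x,ky)$. Bars denote images in $\bar G$ and $\bar X$. The images of apices are again called apices; distinct ones are at distance at least $2\rho$.

The following theorem originates in \cite{DG08} and is proved in \cite[Sections 3 and 6]{Cou14}. See also \cite[Section 5.1]{Cou16}, and \cite[Theorem 4.17]{Cou21} for the numerical form used here.

\begin{theorem}[Small cancellation theorem]\label{thm:sc}
There are positive constants $\delta_0,\delta_1,\Delta_0,\rho_0$, independent of $G$, $X$, $\cQ$ and $\rho$, such that the following holds. Suppose that $\delta'\leq\delta_0$, $\rho\geq\rho_0$, $\Delta(\cQ)\leq\Delta_0$ and $T(\cQ)\geq 10\pi\sinh\rho$. Then:
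\begin{enumerate}[label=(\arabic*)]
\item\label{sc1} $\bar X$ is $\delta_1$-hyperbolic, and the action of $\bar G$ on $\bar X$ is geometric;
\item\label{sc2} if $(H,Y)\in\cQ$ and $v$ is the apex of $Z(Y)$, the map $G\to\bar G$ induces an isomorphism $\stab(Y)/H\to\stab(\bar v)$;
\item\label{sc3} $d_{\dot X}(x,kx)\geq\min\{2d_{\dot X}(x,V),\rho/5\}$ for all $x\in\dot X$ and $1\neq k\in K$.
\end{enumerate}
\end{theorem}

\subsection{The constants}\label{subsec:constants}

We choose the constants in the following order. First put
\[ \delta=\delta_1,\qquad R=\pi\sinh(50\delta),\qquad L=6R+200\delta,\qquad \rho=\max\{\rho_0,100L\}. \]
Next fix $\lambda\in(0,1/2]$ such that
\[ \lambda\delta\leq\delta_0\qquad\text{and}\qquad\lambda(L+306\delta)\leq\min\{\Delta_0,50\delta\}. \]
Finally put $m=\lceil R/(\lambda\delta)\rceil$ and $\eta=\delta/m$, and let $q'\geq 5$ be an odd number with $q'\lambda\eta\geq 10\pi\sinh\rho$. None of these constants depends on $p$, $q_1$ or $q_2$.

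\section{Proof of Proposition \ref{prop:sc}}\label{sec:proofsc}

Fix a pair $(G,X)$ in $\cC$.

\subsection{The quotient}

Let $E$ be a maximal infinite elementary subgroup of $G$. By Lemma \ref{lem:cyclic}, the group $E\cap N$ is infinite cyclic; let $h_E$ be a generator. Let $\cE$ be the set of those $E$ with $\len{h_E}\leq\delta$. For $E\in\cE$, the element $h_E$ moves a point by at most $27\delta$, by \eqref{eq:axis}. As the action is geometric, $\cE$ consists of finitely many conjugacy classes. For $E\in\cE$ put
\[ H_E=\langle h_E^{n_E}\rangle,\qquad\text{where}\quad n_E=\begin{cases}q_1&\text{if }E\leq N,\\ p&\text{if }E\cong D_\infty,\\ q_2&\text{otherwise.}\end{cases} \]
For one $E$ in each conjugacy class, choose $Y_E$ by applying Lemma \ref{lem:cylinder} to $h_E$, and put $Y_{gEg^{-1}}=gY_E$. This is well defined because $E$ is self-normalizing.

We consider the family $\cQ=\{(H_E,Y_E):E\in\cE\}$ in the rescaled space $\lambda X$, which is $\lambda\delta$-hyperbolic. If $E\neq E'$, then $\langle h_E,h_{E'}\rangle$ is not elementary. In the metric of $X$, both generators move every point of $Y_E^{+5\delta}\cap Y_{E'}^{+5\delta}$ by at most $51\delta$. Hence Lemma \ref{lem:margulis} and \ref{C3} give, in $\lambda X$,
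\[ \Delta(\cQ)\leq\lambda(L+306\delta)\leq\Delta_0,\qquad T(\cQ)\geq q'\lambda\eta\geq 10\pi\sinh\rho . \]
Let $\dot X$ be the cone-off of $\lambda X$ of radius $\rho$, and define $V$, $K$, $\bar G$, $\bar X$ as in Section \ref{sec:sc}. If $\cE$ is non-empty, then $N$ is infinite and has torsion, so $G$ is non-elementary by Lemma \ref{lem:cyclic}, and Theorem \ref{thm:sc} applies. If $\cE$ is empty, the conclusions of that theorem hold trivially, with $\bar G=G$ and $\bar X=\lambda X$.

Since $K\leq N$, the map $\chi$ descends to $\bar G$, with kernel $\bar N=N/K$. From now on $d_X$ and the stable lengths of elements of $G$ refer to the original metric of $X$. All other distances are measured in $\dot X$ or $\bar X$. By Lemma \ref{lem:cone}\ref{cone2}, for $x,y\in X$ we have
\begin{equation}\label{eq:compare}
d(x,y)\leq\lambda\, d_X(x,y),\qquad\text{and}\qquad d(x,y)\leq 100\delta\ \Longrightarrow\ d_X(x,y)\leq R/\lambda .
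\end{equation}
In particular, $\len{\bar g}\leq\lambda\len g\leq\len g/2$ for all $g\in G$.

\subsection{Lifting properties}

Call $x\in\dot X$ \emph{thick} if $d(x,V)\geq\rho/2$. All points of $X$ are thick.

\begin{lemma}\label{lem:lift}
Let $x\in\dot X$ be thick.
\begin{enumerate}[label=(\arabic*)]
\item\label{lift1} The projection maps the open ball $B(x,\rho/20)$ isometrically onto $B(\bar x,\rho/20)$.
\item\label{lift2} If $\bar g\in\bar G$ moves $\bar x$ by at most $100\delta$, it has a unique preimage $g$ with $d(x,gx)<\rho/20$, called its \emph{lift at $x$}. This lift satisfies $d(y,gy)=d(\bar y,\bar g\bar y)$ whenever $d(x,y)\leq L$.
\item\label{lift3} If $\bar g$, $\bar h$ and $\bar g\bar h$ move $\bar x$ by at most $100\delta$, then the lift of $\bar g\bar h$ is the product of the lifts of $\bar g$ and $\bar h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y,y'\in B(x,\rho/20)$ and $1\neq k\in K$. Theorem \ref{thm:sc}\ref{sc3} gives $d(y',ky')\geq\rho/5$, so $d(y,ky')>\rho/10>d(y,y')$. Together with the definition of the metric of $\bar X$, this gives \ref{lift1} and the existence and uniqueness of the lift $g$. By \ref{lift1} we have $d(x,gx)\leq 100\delta$. If $d(x,y)\leq L$, then $y$ and $gy$ lie in the ball, because $L+100\delta<\rho/20$. This completes \ref{lift2}. A product of two lifts moves $x$ by at most $200\delta<\rho/20$, which gives \ref{lift3}.
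\end{proof}

Thus a subgroup of $\bar N$ that moves $\bar x$ by at most $100\delta$ lifts at $x$ to an isomorphic subgroup of $N$.

\begin{lemma}\label{lem:torsion}
If a non-trivial torsion element $u\in N$ moves $x\in\dot X$ by at most $100\delta$, then $d(x,V)>\rho/2$.
\end{lemma}

\begin{proof}
The stabilizer in $N$ of an apex $v$ is one of the infinite cyclic groups $\langle h_E\rangle$, so $uv\neq v$. Hence $2\rho\leq d(v,uv)\leq 2d(x,v)+100\delta$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Suppose that $U\subseteq\bar G$ moves $\bar z\in\bar X$ by at most $42\delta$. Then either $U$ fixes an apex, or there is $x\in X$ such that $d(\bar x,\bar z)\leq 21\delta$ and $U$ moves $\bar x$ by at most $100\delta$.
\end{lemma}

\begin{proof}
If $d(\bar z,\bar v)<\rho-21\delta$ for an apex $\bar v$, then each element of $U$ moves $\bar v$ by less than $2\rho$, and so fixes it. Otherwise a preimage of $\bar z$ is within $21\delta$ of a point $x\in X$, by Lemma \ref{lem:cone}\ref{cone1}. Then $U$ moves $\bar x$ by at most $84\delta$.
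\end{proof}

\subsection{Finite subgroups of the quotient}

\begin{lemma}\label{lem:old}
Every block $M$ of $G$ maps isomorphically onto a block of $\bar G$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:finite} and \eqref{eq:compare}, the group $M$ moves some $x\in X$ by at most $4\delta$. Each element of $M$ is then the lift at $x$ of its image, so $M$ embeds into $\bar G$. In particular $A$ embeds, and $\bar G$ is a marked group. It remains to show that $\bar M$ is isolated.

Let $\bar g\in\bar G$ satisfy $\bar g^{-1}\bar u\bar g=\bar u'$, where $1\neq u\in M\cap N$ and $u'\in M$. Then $\bar u$ moves $\bar x$ and $\bar g\bar x$ by at most $4\delta$. On a geodesic between them, choose points $\bar x=\bar x_0,\bar x_1,\dots,\bar x_n=\bar g\bar x$ with consecutive distances at most $L$. By Lemma \ref{lem:shift}\ref{shift1}, the element $\bar u$ moves each of them by at most $6\delta$.

Starting from $x_0=x$, we construct preimages $x_i$ of $\bar x_i$ that $u$ moves by at most $6\delta$. Suppose that $x_i$ is given. It is thick by Lemma \ref{lem:torsion}, and $u$ is the lift of $\bar u$ at $x_i$. By Lemma \ref{lem:lift}, the point $\bar x_{i+1}$ has a preimage $x_{i+1}$ within $L$ of $x_i$, and $u$ moves it by at most $6\delta$.

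We have $x_n=gx$ for some preimage $g$ of $\bar g$. So $g^{-1}ug$ moves $x$ by at most $6\delta$, and is therefore the lift of $\bar u'$ at $x$. That is, $g^{-1}ug=u'$. As $M$ is isolated, $g\in M$ and $\bar g\in\bar M$.
\end{proof}

\begin{lemma}\label{lem:new}
The stabilizer $M$ of an apex $\bar v$ is finite and isolated. Either it is a block, or $M\cong D_p$ and $|M\cap\bar N|=p$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:sc}\ref{sc2}, we have $M\cong E/H_E$ for some $E\in\cE$. The subgroup $C=M\cap\bar N$ is cyclic of order $n_E$, and $M/C\cong E/\langle h_E\rangle$ embeds into $S$.

If $E\leq N$, then $M=C\cong C_{q_1}$. If $E\cong D_\infty$, then $\langle h_E\rangle$ has index $2$ in $E$, because the quotient is cyclic, and so $M\cong D_p$. In the remaining case $M=C\rtimes P$, where $C\cong C_{q_2}$ and $P$ is a Sylow $2$-subgroup, which is cyclic and non-trivial. Elements of $E$ conjugate $h_E$ to $h_E^{\pm1}$, so elements of $P$ centralize or invert $C$. Suppose that the involution of $P$ inverts $C$. Then it is not a square in $P$, so $|P|=2$, and $E=\langle h_E,e\rangle$ with $e$ inverting $h_E$. The element $e^2\in\langle h_E\rangle$ is both centralized and inverted by $e$. Thus $e^2=1$ and $E\cong D_\infty$, a contradiction. So $M$ has the form required for type 2.

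To see that $M$ is isolated, let $1\neq\bar u\in C$ and $\bar g^{-1}\bar u\bar g\in M$. Then $\langle\bar u\rangle$ fixes $\bar v$ and $\bar g\bar v$. Suppose that these apices are distinct. Let $\bar z$ be the point at distance $\rho/2$ from $\bar v$ on a geodesic joining them. By Lemma \ref{lem:shift}\ref{shift1}, the group $\langle\bar u\rangle$ moves $\bar z$ by at most $2\delta$. A preimage $z$ of $\bar z$ satisfies $d(z,V)=\rho/2$, so it is thick. Hence $\langle\bar u\rangle$ lifts at $z$ to a non-trivial finite subgroup of $N$ that moves $z$ by at most $2\delta$. This contradicts Lemma \ref{lem:torsion}. Therefore $\bar g\bar v=\bar v$.
\end{proof}

By Lemma \ref{lem:old}, the group $A$ is a block of $\bar G$. It fixes the image in $\bar X$ of its fixed point in $X$.

Let $F$ be a finite subgroup of $\bar N$. By Lemmas \ref{lem:finite} and \ref{lem:dichotomy}, either $F$ fixes an apex, or it lifts at a point of $X$ to a finite subgroup of $N$. In the second case $F$ lies in a block, by \ref{C1} and Lemma \ref{lem:old}. There are finitely many orbits of apices, so Lemma \ref{lem:new} gives \ref{C1'}. For $M_1,\dots,M_k$ we take representatives of the conjugacy classes of apex stabilizers that are not blocks.

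\subsection{Invariants of the quotient}

The next two lemmas complete the proof of Proposition \ref{prop:sc}.

\begin{lemma}
The pair $(\bar G,\bar X)$ satisfies \ref{C2'}.
\end{lemma}

\begin{proof}
Suppose that $U\subseteq\bar N$ moves two points at distance at least $L-100\delta=6R+100\delta$ by at most $40\delta$. By Lemma \ref{lem:shift}\ref{shift1}, it moves two points at distance exactly $6R+100\delta$ by at most $42\delta$. If $U$ fixes an apex, then $\langle U\rangle$ is finite. Otherwise Lemma \ref{lem:dichotomy} gives $x,y\in X$ such that $U$ moves $\bar x$ and $\bar y$ by at most $100\delta$, and
\[ 6R+50\delta\leq d(\bar x,\bar y)\leq L . \]
By Lemma \ref{lem:lift}\ref{lift1}, after translating $y$ by an element of $K$ we may assume that $d(x,y)=d(\bar x,\bar y)$. The lifts at $x$ of the elements of $U$ lie in $N$, and move $x$ and $y$ by at most $100\delta$ in $\dot X$. By \eqref{eq:compare} they move these points by at most $R/\lambda$ for $d_X$, while
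\[ d_X(x,y)\geq(6R+50\delta)/\lambda\geq L+6R/\lambda . \]
By Lemma \ref{lem:margulis} the lifts generate an elementary group. Hence its image $\langle U\rangle$ is elementary.
\end{proof}

\begin{lemma}
The pair $(\bar G,\bar X)$ satisfies \ref{C3}.
\end{lemma}

\begin{proof}
Suppose that $\bar g\in\bar N$ has infinite order and $\len{\bar g}<\eta=\delta/m$. By \eqref{eq:axis}, the set $U=\{\bar g,\bar g^2,\dots,\bar g^m\}$ moves some point by at most $27\delta$. It fixes no apex, since apex stabilizers are finite. By Lemma \ref{lem:dichotomy}, there is $x\in X$ such that $U$ moves $\bar x$ by at most $100\delta$.

Let $g\in N$ be the lift of $\bar g$ at $x$. It has infinite order. By Lemma \ref{lem:lift}\ref{lift3}, the lift of $\bar g^m$ is $g^m$. So \eqref{eq:compare} gives
\[ m\len g\leq d_X(x,g^mx)\leq R/\lambda\leq m\delta . \]
Put $E=E(g)$. Then $g$ is a non-trivial power of $h_E$, so $\len{h_E}\leq\delta$ and $E\in\cE$. But then $\bar g^{\,n_E}=1$, a contradiction.
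\end{proof}

\section{Proof of Proposition \ref{prop:hnn}}\label{sec:proofhnn}

Fix a pair $(G,X)$ in $\cC'$, with subgroups $M_1,\dots,M_k$ as in \ref{C1'}. If $k=0$, the pair is already in $\cC$, so assume $k\geq 1$. Let $o\in X$ be fixed by $A$, and let $v_i\in X$ be fixed by $M_i$. Choose embeddings $\varphi_i\colon M_i\to A$, and put
\[ G^*=\langle G,t_1,\dots,t_k\mid t_i^{-1}at_i=\varphi_i(a)\text{ for }a\in M_i,\ 1\leq i\leq k\rangle . \]
Both $\chi$ and $\chi\circ\varphi_i$ send the involutions of $M_i$ to the involution of $S$, so they agree on $M_i$. Hence $\chi$ extends to $G^*$ by $\chi(t_i)=1$. Let $N^*$ be its kernel.

The Bass--Serre tree $T$ has vertices $gG$, and oriented edges $gM_i$ going from $gG$ to $gt_iG$, for $g\in G^*$ and $1\leq i\leq k$. Give its edges length $100\delta$, and let $w_0$ be the vertex $G$. To define $X^*$, replace each vertex $gG$ by a copy $gX$ of $X$, and attach the edge $gM_i$ at the points $gv_i\in gX$ and $gt_io\in gt_iX$. This is well defined because $M_i$ fixes $v_i$ and $\varphi_i(M_i)$ fixes $o$. Give $X^*$ the path metric. The copies of $X$ are convex and isometrically embedded, so elements of $G$ keep their stable lengths. Collapsing the copies gives an equivariant $1$-Lipschitz map $X^*\to T$.

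As $G$ acts properly on $X$, each bounded subset of a copy meets finitely many edges. It follows that $X^*$ is proper and geodesic, and that the action of $G^*$ is geometric.

The space $X^*$ is $\delta$-hyperbolic. Indeed, any four points lie in a convex subspace built from finitely many segments and copies of $X$ by one-point unions, and a one-point union of two $\delta$-hyperbolic spaces is $\delta$-hyperbolic. To see the latter, consider the three sums in \eqref{eq:four}. If exactly one of the four points is on one side, replacing it by the gluing point changes the three sums by the same amount. If there are two points on each side, the two largest sums are equal.

\begin{lemma}\label{lem:hnnblock}
Every block $M$ of $G$ is a block of $G^*$.
\end{lemma}

\begin{proof}
The edges leaving $w_0$ are the cosets $gM_i$ with $g\in G$. Suppose that a non-trivial $u\in N$ fixes such an edge. Then $u$ has order $p$, and by isolation the normalizer of $\langle u\rangle$ in $G$ is exactly $gM_ig^{-1}$. This has two consequences.

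First, $u$ determines $i$ and the coset $gM_i$, because the $M_i$ are pairwise non-conjugate and self-normalizing in $G$. By equivariance, no non-trivial element of $N^*$ fixes two edges leaving the same vertex.

Second, $u$ lies in no block of $G$. Such a block would contain $gM_ig^{-1}$, hence several involutions, so it would be conjugate to $A$. It would then normalize $\langle u\rangle$, which is impossible as $|A|>2p$.

Now let $1\neq u\in M\cap N$ and $g\in G^*$ satisfy $g^{-1}ug\in M$. Then $u$ fixes $w_0$ and $gw_0$. By the second consequence, applied to $u$ and to $g^{-1}ug$, it fixes no edge leaving either of them. Suppose that $w_0\neq gw_0$. Then $u$ fixes the path between these vertices, whose first edge points towards $w_0$ and whose last edge points towards $gw_0$. So two edges of the path leave the same vertex, contrary to the first consequence. Hence $g\in G$, and $g\in M$ because $M$ is isolated in $G$.
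\end{proof}

In particular $A$ is a block of $G^*$, and it fixes $o$. The next lemma completes the proof of Proposition \ref{prop:hnn}, and with it the proof of Theorem \ref{thm:main}.

\begin{lemma}
The pair $(G^*,X^*)$ satisfies \ref{C1}, \ref{C2} and \ref{C3}.
\end{lemma}

\begin{proof}
A finite subgroup of $N^*$ fixes a vertex of $T$, so it is conjugate into $N$, and hence into a block of $G$ or into some $M_i$. In $G^*$, each $M_i$ is conjugate into $A$. With Lemma \ref{lem:hnnblock}, this gives \ref{C1}.

Suppose that $d(x,y)\geq L$ and that $U\subseteq N^*$ moves $x$ and $y$ by at most $40\delta$. Choose vertices $w_x$ and $w_y$ within $50\delta$ of the images of $x$ and $y$ in $T$. By Remark \ref{rem:tree}, the set $U$ fixes both. If $w_x\neq w_y$, then $U$ fixes an edge, and $\langle U\rangle$ is finite. Otherwise we may assume, after conjugating, that $w_x=w_y=w_0$. Then $U\subseteq N$, and $x$ and $y$ are within $50\delta$ of $X$. The nearest point projection $X^*\to X$ is $G$-equivariant and $1$-Lipschitz. It sends $x$ and $y$ to points at distance at least $L-100\delta$, which $U$ moves by at most $40\delta$. By \ref{C2'}, the group $\langle U\rangle$ is elementary. This gives \ref{C2}.

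Finally, let $g\in N^*$ have infinite order. If $g$ fixes a vertex of $T$, it is conjugate into $N$, and $\len g\geq\eta$ by \ref{C3} for $(G,X)$. Otherwise it translates along a line of $T$, and $\len g\geq 100\delta\geq\eta$.
\end{proof}

\end{document}
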